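\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BZ}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of ballistic transport in periodic media}
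\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 81Q10; Secondary: 35J10, 47D08}
\keywords{Ballistic transport, periodic Schr\"odinger operators, periodic graphs, Davies--Gaffney estimate}

\begin{abstract}
We give a short proof of the theorem of Boutet de Monvel and Sabri which computes the limit of $\norm{x^m\e^{-\ii tH}\psi}/t^m$, for every $m$, when $H$ is a periodic Schr\"odinger operator on $\R^d$ or on a periodic graph. Characteristic functions give the limiting distribution of the rescaled position. One tail bound, obtained from the heat semigroup by Cauchy's inequalities, then gives all the moments by dominated convergence. On $\R^d$ the hypotheses become weaker: the potential need only be bounded, and the only regularity required of $\psi$ is that it belong to the domain of $\abs{H}^{m/2}$.
\end{abstract}

\maketitle

%---------------------------------------------------------%
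\section{Introduction}

\subsection{Background}
A quantum particle in a crystal is expected to travel at the group velocity of its Bloch waves. If $H=-\Delta+V$ with $V$ periodic, the state $\e^{-\ii tH}\psi$ should therefore live at distance of order $t$, and its rescaled moments should tend to those of the group velocity.

Asch and Knauf \cite{AK} proved this for the mean square displacement. Boutet de Monvel and Sabri \cite[Theorem~3.1]{BS} extended the result to all orders. They assume that $V\in C^{m-1}$ is periodic, that $\psi\neq0$ lies in the Sobolev space $W^{2m,2}(\R^d)$, and that $x^m\psi\coloneqq(x_1^m\psi,\dots,x_d^m\psi)$ is square integrable. They conclude that $\norm{x^m\e^{-\ii tH}\psi}^2/t^{2m}$ has an explicit positive limit, namely \eqref{eq:main} below. They also obtain the analogue on periodic graphs \cite[Theorem~3.3]{BS}. See \cite{DMY} for a survey of the subject.

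The proof in \cite{BS} differentiates the Bloch expansion of $\e^{-\ii tH}\psi$ $m$ times in the quasimomentum. This is done for states occupying finitely many bands, and calls for control of the derivatives of the band functions and projections up to order $m$. The truncation is then removed using a bound on the group velocity and an a priori bound on the moments \cite[Theorem~A.4]{BS}. The latter extends work of Radin and Simon \cite{RaS}. Its proof involves iterated commutations and Cauchy--Schwarz inequalities, interpolation, and Fa\`a di Bruno expansions of a regularized weight.

Here we replace this scheme by two statements about the law $\nu_t$ of the position divided by $t$. The first is that $\nu_t$ converges weakly. The second is a bound on the tails of $\nu_t$, uniform in $t\geq1$. Neither statement involves $m$, which enters only when the tail bound is integrated. No truncation or induction is needed. We also never estimate derivatives of the band projections, which blow up at conical band crossings.

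\subsection{Contents}
Section~\ref{sec:cont} contains the theorem on $\R^d$ and its proof, and Section~\ref{sec:graphs} the few changes needed on graphs. In Section~\ref{sec:epi} we record some by-products, including strong convergence in the Heisenberg picture. Like \cite{AK,BS}, we use two classical facts about Bloch bands; their proofs are recalled in Appendix~\ref{sec:app}. No result of \cite{BS} is used. Its time-averaged bounds on trees are a separate matter, which we do not discuss.

Several ingredients are borrowed. The proof of weak convergence is the characteristic function argument of Ahlbrecht, Vogts, Werner and Werner \cite{AVWW}, presented for lattice Hamiltonians in \cite[Section~2.2]{CJWW}; it works equally well with infinite-dimensional fibers. That weak convergence gives lower bounds on all moments was used in \cite{DLY}. The heat estimate \eqref{eq:DG} and its proof by exponential weights go back to Gaffney \cite{Ga} and Davies \cite{Da}; for complex times see \cite[Section~3]{CS}. On graphs we use the conjugation of Combes and Thomas \cite{CT}. Heat kernel bounds have been applied to Schr\"odinger groups before, notably in the $L^p$ theory \cite{CCO,DN}.

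Our contribution is the tail bound \eqref{eq:tail}, whose Poisson energy cutoff makes it a direct consequence of Cauchy's inequalities, together with the resulting proof of the moment formula. For maximal velocity bounds by commutator methods see \cite{APSS}, and for the passage from tails to moments on lattices see \cite{Zh}.

%---------------------------------------------------------%
\section{Periodic operators}

\subsection{Continuous case}\label{sec:cont}
Let $\Lambda\subset\R^d$ be a lattice of full rank and let $V$ be real, bounded, measurable and $\Lambda$-periodic. Let $H=-\Delta+V$, with domain $W^{2,2}(\R^d)$. Adding a constant to $V$ changes neither side of \eqref{eq:main}, so we assume $V\geq0$.

Let $\BZ$ be a fundamental parallelepiped of $\Lambda^*=\{k:k\cdot a\in2\pi\Z\text{ for all }a\in\Lambda\}$, and let $\dd\theta$ be Lebesgue measure normalized so that $\BZ$ has mass one. The Floquet transform
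\begin{equation}\label{eq:U}
(U\psi)_\theta(x)=\sum_{a\in\Lambda}\e^{-\ii\theta\cdot(x+a)}\psi(x+a)
\end{equation}
is unitary from $L^2(\R^d)$ onto $\int_\BZ^\oplus L^2(\R^d/\Lambda)\,\dd\theta$. It commutes with $V$ and turns $D=-\ii\nabla$ into $D+\theta$. For $\eta\in\R^d$, the operator $H_\eta\coloneqq\e^{-\ii\eta\cdot x}H\e^{\ii\eta\cdot x}=(D+\eta)^2+V$ therefore satisfies
\begin{equation}\label{eq:fibers}
UH_\eta U^{-1}=\int_\BZ^\oplus H(\theta+\eta)\,\dd\theta,
\end{equation}
where $H(\theta)=(D+\theta)^2+V$ acts in $L^2(\R^d/\Lambda)$ and has compact resolvent. Let $E_1(\theta)<E_2(\theta)<\cdots$ be its distinct eigenvalues and $P_n(\theta)$ the eigenprojections. The following facts go back to Wilcox \cite{Wi} and Thomas \cite{Th}; see Appendix~\ref{sec:app}.
\begin{itemize}
\item[(B1)] Almost every $\theta\in\BZ$ is \emph{regular}: for each $n$, both $E_n$ and $P_n$ are real-analytic in some neighborhood of $\theta$.
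\item[(B2)] For each $n$, we have $\nabla E_n\neq0$ almost everywhere in $\BZ$.
\end{itemize}

\begin{theorem}\label{thm:cont}
Let $m\geq1$ be an integer. If $\psi\in\Dom(H^{m/2})$ is nonzero and $\norm{x^m\psi}<\infty$, then
\begin{equation}\label{eq:main}
\lim_{t\to+\infty}\frac{\norm{x^m\e^{-\ii tH}\psi}^2}{t^{2m}}
=\int_\BZ\sum_n\sum_{j=1}^d\bigl(\partial_{\theta_j}E_n(\theta)\bigr)^{2m}\norm{P_n(\theta)(U\psi)_\theta}^2\,\dd\theta,
\end{equation}
and this limit is finite and strictly positive.
\end{theorem}

This contains \cite[Theorem~3.1]{BS}, where $\Lambda=(2\pi\Z)^d$ and $\BZ=[0,1)^d$. Indeed, if $V\in C^{m-1}$ is periodic, then $H$ maps $W^{k,2}$ into $W^{k-2,2}$ for $2\leq k\leq m$. Since $\Dom(H^{1/2})=W^{1,2}$, it follows that $W^{2m,2}\subset W^{m,2}\subset\Dom(H^{m/2})$. Listing the eigenvalues with multiplicity gives the same sum in \eqref{eq:main}, because eigenvalues that coincide at a regular point coincide near it.

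\begin{proof}
Assume $\norm{\psi}=1$. Define functions of the group velocity $v$ by
\[
f(v)\coloneqq U^{-1}\Bigl(\int_\BZ^\oplus\sum_nf(\nabla E_n(\theta))P_n(\theta)\,\dd\theta\Bigr)U,
\]
and probability measures $\nu_t$, $\nu_\infty$ on $\R^d$ by
\[
\int f\,\dd\nu_t=\scal{\psi,\e^{\ii tH}f(x/t)\e^{-\ii tH}\psi},\qquad
\int f\,\dd\nu_\infty=\scal{\psi,f(v)\psi}
\]
for bounded Borel $f$. Then \eqref{eq:main} says that $\int f\,\dd\nu_t\to\int f\,\dd\nu_\infty$ for $f(y)=\sum_jy_j^{2m}$. Step~1 proves weak convergence, Steps~2 and~3 bound the tails, and Step~4 combines the two. We write $\chi_{\leq r}$ and $\chi_{>r}$ for the indicators of $\{\abs{x}\leq r\}$ and $\{\abs{x}>r\}$.

\step{1}{weak convergence}
Fix $\xi\in\R^d$. By the definition of $H_\eta$,
\[
\e^{\ii tH}\e^{\ii\xi\cdot x/t}\e^{-\ii tH}=\e^{\ii\xi\cdot x/t}W_t,\qquad W_t\coloneqq\e^{\ii tH_{\xi/t}}\e^{-\ii tH}.
\]
By \eqref{eq:fibers}, $W_t$ has the unitary fibers $W_t(\theta)=\e^{\ii tH(\theta+\xi/t)}\e^{-\ii tH(\theta)}$. Let $\theta$ be regular and let $g$ be in the range of $P_n(\theta)$. Then $g=P_n(\theta+\xi/t)g+o(1)$ as $t\to+\infty$, so
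\[
W_t(\theta)g=\e^{\ii t[E_n(\theta+\xi/t)-E_n(\theta)]}g+o(1)\longrightarrow\e^{\ii\xi\cdot\nabla E_n(\theta)}g.
\]
Such vectors $g$ span a dense subspace, so $W_t(\theta)\to\sum_n\e^{\ii\xi\cdot\nabla E_n(\theta)}P_n(\theta)$ strongly. By (B1) and dominated convergence, $W_t\to\e^{\ii\xi\cdot v}$ strongly. As $\e^{\ii\xi\cdot x/t}\to1$ strongly, we obtain
\begin{equation}\label{eq:char}
\e^{\ii tH}\e^{\ii\xi\cdot x/t}\e^{-\ii tH}\longrightarrow\e^{\ii\xi\cdot v}\quad\text{strongly}.
\end{equation}
Hence $\nu_t\to\nu_\infty$ weakly, by L\'evy's continuity theorem.

\step{2}{the heat semigroup}
We show that for $\Re z>0$ and $r>0$,
\begin{equation}\label{eq:DG}
\norm{\chi_{>2r}\,\e^{-zH}\chi_{\leq r}}\leq\exp\Bigl(-\frac{r^2\Re z}{4\abs{z}^2}\Bigr).
\end{equation}
For $\alpha>0$, the weight $w=\exp(\alpha\min\{\abs{x},2r\})$ is bounded and Lipschitz, with $\abs{\nabla w}\leq\alpha w$. Let $\phi\in L^2$ and $u=\e^{-szH}\phi$, which lies in $W^{2,2}$ for $s>0$. Integrating by parts and using $V\geq0$,
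\begin{align*}
\frac12\frac{\dd}{\dd s}\norm{wu}^2=-\Re\bigl(z\scal{w^2u,Hu}\bigr)
&\leq-(\Re z)\norm{w\nabla u}^2+2\alpha\abs{z}\,\norm{wu}\,\norm{w\nabla u}\\
&\leq\frac{\alpha^2\abs{z}^2}{\Re z}\norm{wu}^2.
\end{align*}
Thus $\norm{w\e^{-zH}\phi}\leq\e^{\alpha^2\abs{z}^2/\Re z}\norm{w\phi}$. Since $w\leq\e^{\alpha r}$ for $\abs{x}\leq r$ and $w=\e^{2\alpha r}$ for $\abs{x}>2r$, the left side of \eqref{eq:DG} is at most $\exp(\alpha^2\abs{z}^2/\Re z-\alpha r)$. Take $\alpha=r\Re z/(2\abs{z}^2)$.

\step{3}{the tail bound}
Let $t\geq1$ and $R>0$. The function $F(z)=\chi_{>2Rt}\,\e^{-zH}\chi_{\leq Rt}$ is holomorphic for $\Re z>0$. On the circle $\abs{z-(1+\ii t)}=\frac12$ we have $\Re z\geq\frac12$ and $\abs{z}\leq2t$, so \eqref{eq:DG} gives $\norm{F(z)}\leq\e^{-R^2/32}$. Note that $t$ has cancelled. Cauchy's inequality for $F^{(k)}(1+\ii t)/k!$ now reads
\begin{equation}\label{eq:cauchy}
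\norm{\chi_{>2Rt}\,\e^{-\ii tH}p_k(H)\chi_{\leq Rt}}\leq2^k\e^{-R^2/32},\qquad p_k(\lambda)\coloneqq\e^{-\lambda}\frac{\lambda^k}{k!}.
\end{equation}
For $\lambda\geq0$, the Poisson weights $p_k(\lambda)$, $k\geq0$, are nonnegative and sum to one. Put $q_R\coloneqq\sum_{k>R^2/32}p_k$, so that $0\leq q_R\leq1$, and split
\[
\psi=q_R(H)\psi+\bigl(1-q_R(H)\bigr)\chi_{>Rt}\psi+\sum_{k\leq R^2/32}p_k(H)\chi_{\leq Rt}\psi.
\]
Apply $\chi_{>2Rt}\,\e^{-\ii tH}$ and use \eqref{eq:cauchy} on the last sum. This gives
\begin{equation}\label{eq:tail}
\norm{\chi_{>2Rt}\,\e^{-\ii tH}\psi}\leq\norm{q_R(H)\psi}+\norm{\chi_{>Rt}\psi}+2\,(2/\e)^{R^2/32}\norm{\psi}.
\end{equation}
In words, up to a Gaussian error, a particle found beyond distance $2Rt$ either has energy at least of order $R^2$ or started beyond distance $Rt$.

The right side of \eqref{eq:tail} is largest at $t=1$. Calling this value $G(R)$, we have
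\begin{equation}\label{eq:G}
\nu_t(\abs{y}>2R)\leq G(R)^2\qquad\text{for all }t\geq1,\ R>0.
\end{equation}

\step{4}{the moments}
We check that each of the three terms of $G$ is square integrable on $(0,\infty)$ for the measure $\dd(R^{2m})=2mR^{2m-1}\dd R$. This is clear for the third. For the second, the integral is $\norm{\abs{x}^m\psi}^2\leq d^{m-1}\norm{x^m\psi}^2$. For the first, $q_R^2\leq q_R$ gives
\begin{equation}\label{eq:poisson}
\int_0^\infty q_R(\lambda)^2\,\dd(R^{2m})\leq\sum_{k\geq0}(32k)^mp_k(\lambda)\leq C_m(1+\lambda)^m,
\end{equation}
because $\sum_kk^mp_k(\lambda)=\e^{-\lambda}(\lambda\partial_\lambda)^m\e^{\lambda}$ is a polynomial of degree $m$. By the spectral theorem, the integral of $\norm{q_R(H)\psi}^2$ is then at most $C_m\norm{(1+H)^{m/2}\psi}^2<\infty$.

Now let $f$ be continuous with $0\leq f(y)\leq1+\abs{y}^{2m}$, and write
\[
\int f\,\dd\nu_t=\int_0^\infty\nu_t(f>s)\,\dd s.
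\]
By Step~1, the integrand tends to $\nu_\infty(f>s)$ whenever $\nu_\infty(f=s)=0$, hence for all but countably many $s$. It is at most $1$ for $s\leq1$, and by \eqref{eq:G} it is at most $G(R)^2$ for $s=1+(2R)^{2m}$. Dominated convergence gives
\begin{equation}\label{eq:conv}
\int f\,\dd\nu_t\longrightarrow\int f\,\dd\nu_\infty<\infty.
\end{equation}
The choice $f(y)=\sum_jy_j^{2m}$ proves \eqref{eq:main}. The limit is positive since $\nu_\infty(\{0\})=0$ by (B2).
\end{proof}

\begin{example}[the Laplacian]
If $V=0$, then $v=2D$ and $\Dom(H^{m/2})=W^{m,2}$. The limit is $4^m\sum_j\norm{\partial_{x_j}^m\psi}^2$, and we recover \cite[Theorem~2.3]{BS}. If $\psi\in L^2\setminus W^{m,2}$, then $\nu_\infty$ has infinite moment of order $2m$, so Step~1 and Fatou's lemma show that the quotient in \eqref{eq:main} tends to $+\infty$. The regularity assumption of Theorem~\ref{thm:cont} is thus optimal in this case.
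\end{example}

\subsection{Discrete case}\label{sec:graphs}
Let $\Gamma$ be a locally finite graph with vertex set $X\subset\R^d$, invariant under translation by $\Lambda$, with $X/\Lambda$ finite. Let $H=\mathcal{A}+Q$ on $\ell^2(X)$, where $\mathcal{A}$ is the adjacency matrix and $Q$ is real and $\Lambda$-periodic. Formula \eqref{eq:U} defines a unitary map onto $\int_\BZ^\oplus\ell^2(X/\Lambda)\,\dd\theta$. Direct substitution shows that $H_\eta=\e^{-\ii\eta\cdot x}H\e^{\ii\eta\cdot x}$ satisfies \eqref{eq:fibers}, where now
\[
(H(\theta)g)(x)=\sum_{y\sim x}\e^{\ii\theta\cdot(y-x)}g(y)+Q(x)g(x)
\]
for $\Lambda$-periodic $g$. Define $E_n$ and $P_n$ as before; there are finitely many of them. Property (B1) still holds. Flat bands may occur, so (B2) is replaced by the following, also proved in Appendix~\ref{sec:app}.
\begin{itemize}
\item[(B2$'$)] For almost every $\theta\in\BZ$ and every $n$, we have $\nabla E_n(\theta)=0$ if and only if $E_n(\theta)$ is an eigenvalue of $H$.
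\end{itemize}

\begin{theorem}\label{thm:graphs}
Let $m\geq1$ be an integer. If $\psi\in\ell^2(X)$ and $\norm{x^m\psi}<\infty$, then \eqref{eq:main} holds with a finite limit. The limit vanishes if and only if $\psi$ lies in the closed span of the eigenvectors of $H$.
\end{theorem}

In particular, the limit is zero for eigenvectors and positive when $\psi$ has a nonzero absolutely continuous part, as stated in \cite[Theorem~3.3]{BS}. The operator $\frac1{2\pi}\nabla_{\theta_{\mathfrak a}}$ appearing there is our Cartesian gradient, written in the coordinates of a basis of $\Lambda^*$.

\begin{proof}
Assume $\norm{\psi}=1$. Step~1 applies unchanged. For the tail bound, let $\mathrm{D}$ be the maximal degree and $\mathrm{L}$ the maximal Euclidean length of an edge. Given $t\geq1$ and $R>0$, put $w=\exp(\min\{\abs{x}/t,2R\})$. The matrix $wHw^{-1}-H$ is supported on the edges, where its entries satisfy
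\[
\abs{w(x)/w(y)-1}\leq\e^{\mathrm{L}/t}-1\leq(\e^{\mathrm{L}}-1)/t.
\]
Hence $\norm{wHw^{-1}-H}\leq K/t$ with $K=\mathrm{D}(\e^{\mathrm{L}}-1)$. Since $H$ is self-adjoint, the Dyson series gives $\norm{w\e^{-\ii tH}w^{-1}}\leq\e^K$. It follows that $\norm{\chi_{>2Rt}\,\e^{-\ii tH}\chi_{\leq Rt}}\leq\e^{K-R}$. So \eqref{eq:G} holds with $G(R)=\norm{\chi_{>R}\psi}+\e^{K-R}$, which is square integrable for $\dd(R^{2m})$. We get \eqref{eq:conv} and \eqref{eq:main} as in Step~4.

The limit vanishes exactly when $\nu_\infty(\{0\})=1$. By (B2$'$), $\nu_\infty(\{0\})=\norm{\mathbf{1}_S(H)\psi}^2$, where $S$ is the set of eigenvalues of $H$. This proves the last claim.
\end{proof}

%---------------------------------------------------------%
\section{Epilogue: strong limits and upper bounds}\label{sec:epi}

Step~1 holds for every normalized $\psi$, so it also recovers the limiting distributions of \cite[Theorems~5.5 and~5.9]{BS}. The proofs in \cite{BS} pass through the norm convergence of $t^{-m}\e^{\ii tH}x^m\e^{-\ii tH}\psi$. This too follows from the argument above, for real orders as well.

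\begin{corollary}
Let $H$ be as in Section~\ref{sec:cont} or~\ref{sec:graphs} and let $m>0$ be real. Assume that $\norm{(1+\abs{x}^m)\psi}<\infty$ and, in the continuous case, that $\psi\in\Dom(H^{m/2})$. If $f$ is continuous and $\abs{f(y)}\leq C(1+\abs{y}^m)$, then
\[
\lim_{t\to+\infty}\norm{\e^{\ii tH}f(x/t)\e^{-\ii tH}\psi-f(v)\psi}=0.
\]
\end{corollary}

\begin{proof}
Assume $\norm{\psi}=1$. By Jensen's inequality, the second bound in \eqref{eq:poisson} for $\lceil m\rceil$ implies the same bound for $m$. So \eqref{eq:conv} holds for real $m>0$, and in particular $f\in L^2(\nu_\infty)$. For $f_0\in C_c^\infty(\R^d)$, the claim follows from \eqref{eq:char} by Fourier inversion and dominated convergence. Applying \eqref{eq:conv} to a multiple of $\abs{f-f_0}^2$, we get
\[
\limsup_{t\to+\infty}\norm{\e^{\ii tH}f(x/t)\e^{-\ii tH}\psi-f(v)\psi}\leq2\norm{f-f_0}_{L^2(\nu_\infty)}.
\]
Finally, $C_c^\infty(\R^d)$ is dense in $L^2(\nu_\infty)$.
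\end{proof}

\begin{remark}
Steps~2 and~3 do not use periodicity. Taking the $L^2(\dd(R^{2m}))$ norm of \eqref{eq:tail} shows that for any bounded $V\geq0$, any real $m>0$ and all $t\geq1$,
\[
\norm{\abs{x}^m\e^{-\ii tH}\psi}\leq2^m\norm{\abs{x}^m\psi}+C_m'\,t^m\norm{(1+H)^{m/2}\psi},
\]
where $C_m'$ depends only on $m$. The ballistic upper bound is thus a consequence of the proof. We claim no priority for it; see \cite{RaS,Oz} for earlier work on weighted domains invariant under $\e^{-\ii tH}$.
\end{remark}

%---------------------------------------------------------%
\appendix
\section{Classical facts on Bloch bands}\label{sec:app}

Nothing in this appendix is new. It is included so that (B1), (B2) and (B2$'$) can be checked under our exact hypotheses. In both models the operators $H(\theta)$ are uniformly bounded below, and their resolvents are compact and analytic in $\theta$. On $\R^d$ this holds because $H(\theta)-H(0)=2\theta\cdot D+\theta\cdot\theta$ is a polynomial in $\theta$ with relatively compact coefficients. Recall also that a nonzero real-analytic function on a ball vanishes only on a null set.

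\begin{proof}[Proof of \textup{(B1)}]
Consider a ball $B$ and a real number $\lambda$ which is in the resolvent set of $H(\theta)$ for all $\theta\in B$. By the Riesz formula, the spectral projection $\Pi(\theta)$ on $(-\infty,\lambda)$ has constant rank $N$, and the functions $s_k(\theta)=\tr(H(\theta)^k\Pi(\theta))$ are analytic on $B$. Suppose $N\geq1$. The matrix $(s_{k+l})_{0\leq k,l<N}$ equals $M^{\mathsf T}M$, where $M$ is the Vandermonde matrix of the $N$ eigenvalues below $\lambda$. Its rank is therefore the number of distinct eigenvalues below $\lambda$. So this number attains its maximum over $B$ outside the zero set of a nonzero analytic minor, hence almost everywhere.

Near a point where the number is maximal, no eigenvalue below $\lambda$ can split, since this would increase it. Each corresponding $P_n(\theta)$ is then a Riesz integral over a fixed circle. Thus $P_n$ and $E_n=\tr(H(\theta)P_n)/\tr P_n$ are analytic there. It remains to discard the countably many null sets arising from rational $\lambda$ and balls $B$ with rational center and radius.
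\end{proof}

\begin{proof}[Proof of \textup{(B2$'$)}]
Fix $n$. By (B1), the part of $\BZ$ where $E_n$ is defined is, up to a null set, a countable union of balls on which $E_n$ is analytic. If $E_n$ is constant on such a ball, its value is an eigenvalue of $H$, by \eqref{eq:fibers}. Otherwise $\nabla E_n\neq0$ almost everywhere on the ball and each level set of $E_n$ there is null. In that case $E_n$ almost everywhere avoids the countable set of eigenvalues of $H$.
\end{proof}

\begin{proof}[Proof of \textup{(B2)}]
By the same dichotomy, it suffices to rule out that $E_n\equiv\lambda$ near some $\theta_0$. We follow Thomas \cite{Th}. Fix $a\in\Lambda\setminus\{0\}$. The operator $(H(\theta_0+\zeta a)-\lambda)(1-\Delta)^{-1}$ on $L^2(\R^d/\Lambda)$ is the identity plus a compact operator which is entire in $\zeta$. It has a nontrivial kernel for all small real $\zeta$, hence for all complex $\zeta$ by the analytic Fredholm theorem.

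Take $\zeta=\sigma+\ii\tau$ with $(\theta_0+\sigma a)\cdot a=\pi$. The operator $(D+\theta_0+\zeta a)^2$ multiplies $\e^{\ii k\cdot x}$, $k\in\Lambda^*$, by a number whose imaginary part $2\tau(k\cdot a+\pi)$ has modulus at least $2\pi\abs{\tau}$. Thus
\[
\norm{(H(\theta_0+\zeta a)-\lambda)g}\geq\bigl(2\pi\abs{\tau}-\norm{V-\lambda}_\infty\bigr)\norm{g}
\]
for all $g\in W^{2,2}(\R^d/\Lambda)$. For large $\tau$ the kernel is trivial, a contradiction.
\end{proof}

%---------------------------------------------------------%
\end{document}
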